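\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{Cost}}

\title{Approximate Core for Subadditive Utilities\\ via Objections and Expiring Leases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In participatory budgeting, a set of costly projects is in the \emph{core} if no group of voters can spend its share of the budget in a way that all its members prefer. We study multiplicative approximations to the core when projects have arbitrary sizes and utilities are monotone and subadditive.

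Our main result is that some feasible committee admits no deviation improving every deviating voter by a factor of $3.52$, beyond an additive term worth a constant number of projects. The best earlier factor we are aware of is $2e\approx 5.44$, for unit sizes and with an additive term of one project. Our committee is found by a procedure that never asks for a utility. The planner funds whatever a coalition asks for and lets each project expire at a random time. With $n$ voters and $m$ projects, objections cease after $O(n\log m)$ rounds in expectation. For XOS utilities the factor is $e+\eps$, and no procedure of this kind can go below $2$. With a single additament in place of the additive term, we obtain the factors $e$ for XOS and $2e$ for subadditive utilities under arbitrary sizes.

Without help from coalitions the problem is hard. Even for XOS utilities, a factor $\alpha$ requires $2^{\Omega(\sqrt m/\alpha)}$ bits of communication with the voters, so polynomial communication achieves exactly $\widetilde\Theta(\sqrt m)$.
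\end{abstract}

\section{Introduction}
A town council publishes a draft budget. Soon a group of residents arrives with a list of projects that their own taxes would pay for, and each of them finds this list far better than the draft. The council adds the list. It is now overspending and must cut something, and the cuts bring the next group to its door.

Theory says that some budgets are immune to such complaints. The known constructions maximize a welfare objective or clear a market, so they need to know the voters' utilities. When utilities are complicated functions of whole sets of projects, the council does not know them. It only hears the complaints. This leads to the question of this paper:
\begin{quote}
How stable can a budget be when utilities are only known to be free of complements, and can such a budget be reached by responding to complaints alone?
\end{quote}

\subsection{The Core and Its Approximations}
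There is a set $V$ of $n$ voters, a set $C$ of $m$ candidates with sizes $s_j>0$, and a budget $b>0$. A \emph{committee} is a set $O\subseteq C$. It is \emph{feasible} if $\cost(O):=\sum_{j\in O}s_j\le b$. Voter $i$ has a monotone utility $u_i$ with $u_i(\varnothing)=0$, and we write $u_i^{\max}=\max_j u_i(\{j\})$. A nonempty coalition $S\subseteq V$ can \emph{afford} $T\subseteq C$ if $\cost(T)\le \frac{|S|}{n}\,b$.

A multiplicative guarantee is impossible unless some allowance is made for indivisibility~\citep{FMS18}. We use two standard allowances.

\begin{definition}[$(\alpha,c)$-Core; cf.~\citep{FMS18,MMS23}]\label{def:ac}
An \emph{$(\alpha,c)$-objection} to $O$ is a pair $(S,T)$ such that $S$ can afford $T$ and
\[
u_i(T)>\alpha\,\bigl(u_i(O)+c\cdot u_i^{\max}\bigr)\qquad\text{for all } i\in S.
\]
A feasible committee with no such objection is in the \emph{$(\alpha,c)$-core}.
\end{definition}

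\begin{definition}[$\alpha$-Core~\citep{MSWW22}]\label{def:a}
A feasible committee $O$ is in the \emph{$\alpha$-core} if no coalition $S$ can afford a set $T$ with $u_i(T)>\alpha\cdot u_i(O\cup\{q\})$ for all $i\in S$ and all $q\in C$. The extra candidate $q$ is called an \emph{additament}.
\end{definition}

For subadditive utilities, the $\alpha$-core is contained in the $(\alpha,1)$-core.

Munagala, Shen, Wang and Wang~\citep{MSWW22} proved that the $67.37$-core is non-empty for submodular utilities and that no factor suffices for general monotone utilities. They asked about the two main classes in between, XOS and subadditive. Mavrov, Munagala and Shen~\citep{MMS23} treated \emph{self-bounding} utilities, which include XOS. They obtained the $(e,1)$-core for unit sizes, and a much larger constant for arbitrary sizes. Every subadditive function is within a factor of $2$ of a self-bounding one, which gives the factor $2e$ for subadditive utilities and unit sizes. We understand this last step to be contained in recent work of Anagnostides et al.~\citep{ABL26}, and we treat it as known.

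\subsection{Our Results}
An \emph{objection protocol} knows the sizes and the budget, and repeatedly proposes a feasible committee. If the proposal has an $(\alpha,c)$-objection, an adversary picks one, say $(S,T)$, and the protocol is told $T$ and nothing else. Otherwise the protocol stops. Let $R\le m$ be the largest cardinality of a feasible committee, and let
\[
\alpha_0:=\prod_{k\ge1}\Bigl(1+\frac1k\Bigr)^{1/k}=3.517\ldots
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\eps\in(0,1/10]$ and $c=4\eps^{-3}$. For monotone subadditive utilities and arbitrary sizes, the $(\alpha_0e^{6\eps},c)$-core is non-empty. A randomized objection protocol finds a committee in it, and the objecting coalitions $S_1,S_2,\ldots$ satisfy
\[
\E\Bigl[\sum_h |S_h|\Bigr]\le \frac{n\ln R}{\eps}.
\]
For XOS utilities, the same holds with the factor $e^{1+4\eps}$.
\end{theorem}

In particular, the $(3.52,O(1))$-core is non-empty for all subadditive utilities, and it is reached after the average voter has objected $O(\log m)$ times. The constant $c$ is large, so \cref{thm:main} improves on $2e$ when single projects are small compared with the voters' utilities. For a single additament, our second result removes the assumption of unit sizes at no loss in the factor.

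\begin{theorem}[One Additament]\label{thm:one}
For arbitrary sizes, the $e$-core is non-empty for XOS utilities, and the $2e$-core is non-empty for subadditive utilities.
\end{theorem}

\paragraph{Lower Bounds.}
Suppose sizes are unit and every objecting coalition has at least $n/k$ members. Then \cref{thm:main} bounds the expected number of objections by $(k\ln b)/\eps$, however many candidates there are. Below the factor $2$, no such bound is possible.

\begin{theorem}[Objection Lower Bound]\label{thm:objlb}
For every $\alpha\in[1,2)$ and $c\ge0$ there are integers $k,b$ with the following property. For every $Q$ there is a distribution over XOS instances with unit sizes and budget $b$, and an adversary that uses only coalitions of at least $n/k$ voters, such that every objection protocol receives at least $Q$ $(\alpha,c)$-objections with probability at least $1/2$.
\end{theorem}

An objection protocol relies on coalitions to discover their own deviations. The next result shows that the planner cannot do this work by questioning voters individually. So the polynomial-time guarantee of~\citep{MSWW22} does not extend to XOS utilities, even with demand queries.

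\begin{theorem}[Communication]\label{thm:comm}
There is an absolute constant $K$ such that the following holds for each fixed $c\ge1$ and all large $m$ of the form $2r^2$. If $e\le\alpha\le\sqrt m/(K\log m)$, then every randomized protocol that outputs a committee in the $(\alpha,c)$-core with probability at least $2/3$ needs $2^{\Omega(\sqrt m/\alpha)}$ bits of communication. This holds for unit sizes and $\sqrt{2m}$ voters with XOS utilities. Conversely, polynomial communication suffices to find a committee in the $\widetilde O(\sqrt m)$-core for all subadditive utilities.
\end{theorem}

Finally, we raise the existential lower bound of $1.015$, which subadditive utilities inherit from~\citep{MSWW22}.

\begin{theorem}[Subadditive Lower Bound]\label{thm:sqrt2}
For subadditive utilities, the $\alpha$-core can be empty for every $\alpha<\sqrt2$.
\end{theorem}

We do not determine the optimal factor for either class.

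\subsection{Technical Contributions}
\paragraph{Expiring Leases.}
We grant every objection, but give each of its candidates a random lifetime. A clock advances only while the committee is over budget. The proof compares two rates. Coalitions pay for what they request, so if the committee stays over budget for a long time, then voters must be objecting often. On the other hand, each objection multiplies a member's utility by $\alpha$, and her utility then decays at a bounded rate, so she cannot object often. For large enough $\alpha$ these two facts are incompatible, and the process stops.

\paragraph{Lifetimes with Memory.}
Exponential lifetimes correspond to the usual Nash welfare argument, in which candidates are removed one at a time. They suit subadditive functions badly, since deleting a small fraction of a set can halve its value. However, a random $1/k$ fraction of a set keeps a $1/k$ fraction of its value in expectation, for every \emph{integer} $k$. We therefore let the surviving fraction of a request move through the values $1,\frac12,\frac13,\ldots$ and skip everything in between. The factor is then the exponential of the mean lifetime, which is how $\alpha_0$ arises.

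\paragraph{A Sharp Lower Tail.}
Coalitions choose when to object, so a bound in expectation is not enough. Subadditive functions need not concentrate around their means~\citep{Von10}, and the usual tail bounds lose a constant factor. We observe that Frankl's bound on multiply intersecting families~\citep{Fra87} gives what is needed. Sampling at rate $(1+\eps)/k$ keeps a $(1-\eps)/k$ fraction of the value with high probability (\cref{cor:tail}).

\subsection{Related Work}
\paragraph{The Core.}
The core was introduced to committee elections by Aziz et al.~\citep{ABC17}. Becker, Greger and Peters~\citep{BGP26} recently proved that it is non-empty for approval utilities. Skowron~\citep{Sko26} extended their method to the core up to one project for additive utilities and arbitrary sizes. For richer utilities a multiplicative loss is unavoidable~\citep{MSWW22}.

\paragraph{Approximate Core.}
Approximating utilities goes back to Fain, Munagala and Shah~\citep{FMS18}, who used a smoothed Nash welfare; see also~\citep{PPS21}. Our proof of \cref{thm:one} combines the self-bounding analysis of Nash welfare in~\citep{MMS23} with a linear cost penalty as in~\citep{Sko26}. Another line of work shrinks the coalition's endowment instead. It covers all monotone utilities, with factor $32$ in~\citep{JMW20} and $6.24$ in~\citep{SN26}. Its constructions sample from an equilibrium lottery and then recurse on the unsatisfied voters. Our protocol uses no equilibrium and no fractional solution.

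\paragraph{Subadditive Functions and Queries.}
The bound in expectation for a $1/k$ sample is standard; see~\citep{Fei09,DLRV24}. Objection protocols resemble learning from equivalence queries~\citep{Ang88}. Our communication bound follows the reduction from set disjointness that Nisan~\citep{Nis02} used for auctions and Papadimitriou, Schapira and Singer~\citep{PSS08} used for public projects. Those reductions concern total welfare, which the core does not control, so we need a different property of the set system.

\section{Model and Preliminaries}
All set functions below are monotone and vanish on $\varnothing$. Such a function $u$ is:
\begin{itemize}
\item \emph{subadditive} if $u(A\cup B)\le u(A)+u(B)$ for all $A,B$;
\item \emph{XOS} if it is a pointwise maximum of non-negative additive functions;
\item \emph{self-bounding} if $\sum_{j\in X}\bigl(u(X)-u(X\setminus\{j\})\bigr)\le u(X)$ for all $X$.
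\end{itemize}
Submodular functions are XOS, and XOS functions are subadditive. They are also self-bounding: if the additive function $a$ attains the maximum at $X$, then $u(X)-u(X\setminus\{j\})\le a(\{j\})$.

In each of these classes, a voter with $u_i^{\max}=0$ has $u_i\equiv0$ and never objects. We omit such voters from all sums over voters, but still count them in $n$. We assume $R\ge1$, since otherwise the empty committee has no objection. For a set $T$ and $p\in[0,1]$, we write $T_p$ for a random subset containing each element of $T$ independently with probability $p$.

\section{Approximate Core for Subadditive Utilities}\label{sec:main}
Throughout this section we fix $\eps\in(0,1/10]$ and $c=4\eps^{-3}$. \Cref{def:ac} is invariant under scaling, so we assume $u_i^{\max}=1$. By subadditivity, $u_i(T)\le|T|$.

\subsection{The Lease Protocol}
\Cref{alg:lease} takes as a parameter a distribution $\mathcal L$ on $(0,\infty)$, the \emph{lifetime law}. A lease issued at time $\tau$ with lifetime $\ell$ is \emph{active} during $[\tau,\tau+\ell)$. A candidate may hold several leases. The current committee $O$ always consists of the candidates that hold an active lease.

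\begin{algorithm}[htbp]
\caption{The Lease Protocol}\label{alg:lease}
\begin{algorithmic}[1]
\State Set the clock to $0$ and start with no leases, so that $O=\varnothing$
\While{an objection $(S,T)$ to $O$ is raised}
\State Issue each $j\in T$ a new lease with an independent lifetime drawn from $\mathcal L$
\While{$\cost(O)>b$}
\State Advance the clock to the next time at which a lease expires
\EndWhile
\EndWhile
\State \Return $O$
\end{algorithmic}
\end{algorithm}

Every proposal is feasible, and the output has no objection. So we only need to prove termination. For a set $T$ whose elements receive independent lifetimes from $\mathcal L$, let $T(t)$ be the set of elements with lifetime greater than $t$.

\begin{definition}[Safe Law]\label{def:safe}
The law $\mathcal L$ is \emph{safe} for $u$ if, for every $T$ with $u(T)>0$ and every $t\ge0$,
\[
\Pr\bigl[u(T(t))\le(1-\eps)y\bigr]\le e^{-\eps^2y/2},\qquad\text{where } y=u(T)\,e^{-t}.
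\]
\end{definition}

\subsection{Analysis}
We first show that under a safe law, the value of a request stays near or above $u(T)e^{-t}$ at all times simultaneously.

\begin{lemma}\label{lem:loss}
Let $\mathcal L$ be safe for $u$, and let $u(T)>0$. Let $Z$ be the smallest non-negative number such that
\[
u(T(t))+c\ \ge\ u(T)\,e^{-t-Z}\qquad\text{for all } t\ge0.
\]
Then $\E[Z]\le3\eps$.
\end{lemma}
\begin{proof}
For $j=0,1,\ldots$, put $y_j=u(T)e^{-j\eps}$ and $Z_j=\ln\frac{y_j}{u(T(j\eps))+c}$. The sets $T(t)$ decrease with $t$. Rounding $t$ up to a multiple of $\eps$ therefore gives $Z\le\eps+\max(0,\sup_jZ_j)$.

If $y_j\le c$, then $Z_j\le0$. If $u(T(j\eps))>(1-\eps)y_j$, then $Z_j\le-\ln(1-\eps)\le1.06\eps$. In the remaining case $Z_j\le\ln(y_j/c)\le y_j/c$, and this case has probability at most $e^{-\eps^2y_j/2}\le 8/(\eps^4y_j^2)$. Hence
\[
\E[Z]\le2.06\eps+\sum_{j:\,y_j>c}\frac{8}{\eps^4c\,y_j}\le2.06\eps+\frac{8}{\eps^4c^2(1-e^{-\eps})}=2.06\eps+\frac{\eps^2}{2(1-e^{-\eps})}\le3\eps.\qedhere
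\]
\end{proof}

\begin{theorem}\label{thm:lease}
Suppose the utilities are subadditive, and $\mathcal L$ has mean $\mu$ and is safe for all of them. Let $\alpha\ge e^{\mu+4\eps}$. However the $(\alpha,c)$-objections $(S_h,T_h)$ in \cref{alg:lease} are chosen,
\[
\E\Bigl[\sum_h|S_h|\Bigr]\le\frac{n\ln R}{\eps}.
\]
\end{theorem}
\begin{proof}
Fix an integer $Q$ and stop the protocol after at most $Q$ objections. Let $M=\sum_h|S_h|\le nQ$, and let $\tau$ be the final reading of the clock. The lifetimes of objection $h$ are drawn after $(S_h,T_h)$ has been chosen, independently of the past.

\medskip\noindent\textbf{The clock is slow.}
Whenever the clock runs, the active leases have total size more than $b$. So $b\tau\le\sum_h\sum_{j\in T_h}s_j\ell_{h,j}$, where $\ell_{h,j}$ is the lifetime given to $j$ at objection $h$. Since $S_h$ can afford $T_h$,
\begin{equation}\label{eq:clock}
n\,\E[\tau]\le\frac nb\,\mu\,\E\Bigl[\sum_h\cost(T_h)\Bigr]\le\mu\,\E[M].
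\end{equation}

\noindent\textbf{Objections take time.}
For $i\in S_h$, let $Z_{i,h}$ be the variable of \cref{lem:loss} for $u_i$, the set $T_h$ and its lifetimes. Suppose $h<h'$ are consecutive objections joined by voter $i$, and the clock advances by $t\ge0$ between them. The committee $O$ challenged by objection $h'$ contains $T_h(t)$. Therefore
\[
u_i(T_{h'})>\alpha\bigl(u_i(T_h(t))+c\bigr)\ge\alpha\,u_i(T_h)\,e^{-t-Z_{i,h}}.
\]
Suppose $i$ joins $N_i\ge1$ objections. She values the first requested set above $\alpha c\ge\alpha$, and the last at no more than $R$. Multiplying the inequalities for consecutive pairs and taking logarithms gives
\[
N_i\ln\alpha\le\ln R+\tau+\sum_{h:\,i\in S_h}Z_{i,h}.
\]
This also holds if $N_i=0$.

\medskip
Now sum over the voters and take expectations. By \cref{eq:clock} and \cref{lem:loss},
\[
\E[M]\ln\alpha\le n\ln R+\mu\,\E[M]+3\eps\,\E[M].
\]
Since $\ln\alpha\ge\mu+4\eps$, we get $\E[M]\le(n\ln R)/\eps$. Letting $Q\to\infty$ completes the proof.
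\end{proof}

\subsection{Random Subsets under a Subadditive Function}
It remains to find a safe law with small mean. The next lemma is Frankl's random walk bound for $k$-wise $t$-intersecting families~\citep{Fra87}, stated for complements. We include the proof.

\begin{lemma}[\citep{Fra87}]\label{lem:frankl}
Let $k\ge2$ and $t\ge1$ be integers, and let $p=(1+\eps)/k$. Let $\mathcal D$ be a family of subsets of $T$ such that any $k$ members, not necessarily distinct, leave at least $t$ elements of $T$ uncovered. Then $\Pr[T_p\in\mathcal D]\le e^{-\eps t/k}$.
\end{lemma}
\begin{proof}
Let $T=[N]$. We may assume $\mathcal D\neq\varnothing$, so $t\le N$.

\medskip\noindent\textbf{Shifting.}
For $i<j$, the $(i,j)$-shift replaces each member $A$ with $i\in A$ and $j\notin A$ by $A-i+j$, unless that set is already a member. This preserves $\Pr[T_p\in\mathcal D]$.

It also preserves the hypothesis. Suppose $k$ new members have a larger union than their preimages. Then one of them was moved, the new union contains both $i$ and $j$, and no preimage contains $j$. A new member $A$ containing $i$ was not moved, so $A-i+j$ is in the old family. Replace $A$ by $A-i+j$ among the preimages. The preimage of the moved set still covers $i$, so we obtain $k$ old members whose union is the new union.

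Every nontrivial shift increases the sum of all elements of all members. So we may assume that no shift changes $\mathcal D$. We then add all subsets of members. This keeps the hypothesis and does not decrease the probability. The resulting family is closed under deleting an element, and under replacing an element by a larger absent one.

\medskip\noindent\textbf{Every member has a sparse prefix.}
We claim that each $A\in\mathcal D$ satisfies $|A\cap[t+ki]|\le i$ for some $i\ge0$ with $t+ki\le N$. Otherwise, for every such $i$, the $(i+1)$-st smallest element of $A$ exists and is at most $t+ki$. By deleting elements and then increasing the remaining ones, largest first, we can turn $A$ into each of the sets
\[
B_r=\{t+r+ki: i\ge0\}\cap[N],\qquad r=0,\ldots,k-1.
\]
These $k$ members leave only $t-1$ elements uncovered, a contradiction.

\medskip\noindent\textbf{Sparse prefixes are rare.}
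Let $X_1,X_2,\ldots$ be independent Bernoulli variables with mean $p$, and put
\[
Y_i=(1+\eps)^{\,i-(X_1+\cdots+X_{t+ki})}.
\]
We have $\E[(1+\eps)^{-X_1}]=1-\eps/k$ and $(1+\eps)(1-\eps/k)^k\le1$. So $(Y_i)$ is a non-negative supermartingale. By the claim and the maximal inequality,
\[
\Pr[T_p\in\mathcal D]\le\Pr\bigl[\exists i: Y_i\ge1\bigr]\le\E[Y_0]=(1-\eps/k)^t\le e^{-\eps t/k}.\qedhere
\]
\end{proof}

\begin{corollary}[Sharp Lower Tail]\label{cor:tail}
Let $u$ be subadditive with $u(\{j\})\le1$ for all $j$, and let $u(T)>0$. For every integer $k\ge1$ and $p_k=\min\bigl(1,\frac{1+\eps}{k}\bigr)$,
\[
\Pr\Bigl[u(T_{p_k})\le(1-\eps)\frac{u(T)}k\Bigr]\le e^{-\eps^2u(T)/k}.
\]
\end{corollary}
\begin{proof}
For $k=1$ the probability is zero. For $k\ge2$, let $\mathcal D$ consist of the subsets of $T$ with value at most $(1-\eps)u(T)/k$. A union of $k$ members has value at most $(1-\eps)u(T)$. The elements it misses have value at least $\eps u(T)$, so there are at least $t=\lceil\eps u(T)\rceil$ of them. Apply \cref{lem:frankl}.
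\end{proof}

\subsection{Choosing the Lifetimes}
\begin{proof}[Proof of \cref{thm:main}]
For subadditive utilities, define the law of the lifetime $\ell$ by
\[
\Pr[\ell>t]=p_k\qquad\text{for } \ln k\le t<\ln(k+1),\quad k=1,2,\ldots
\]
Then $T(t)$ is distributed as $T_{p_k}$ with $k=\lfloor e^t\rfloor$. Since $u(T)/k\ge u(T)e^{-t}$, \cref{cor:tail} shows that this law is safe. Its mean is
\[
\mu=\sum_{k\ge1}p_k\ln\Bigl(1+\frac1k\Bigr)\le(1+\eps)\ln\alpha_0\le\ln\alpha_0+2\eps,
\]
because $\ln\alpha_0=1.2577\ldots$\,. So \cref{thm:lease} applies with $\alpha=\alpha_0e^{6\eps}$. Each coalition is nonempty, so the protocol stops with probability one. Its output lies in the $(\alpha,c)$-core.

For XOS utilities, use the exponential law with mean $1$. Given $T$, let $a\le u$ be a non-negative additive function with $a(T)=u(T)$. Then $a(T(t))$ is a sum of independent variables in $[0,1]$ with mean $y=u(T)e^{-t}$, and $u(T(t))\ge a(T(t))$. The Chernoff bound shows that the law is safe. So \cref{thm:lease} applies with $\alpha=e^{1+4\eps}$.
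\end{proof}

\section{Approximation with a Single Additament}\label{sec:one}
Exponential lifetimes have no memory, so in that case the process can be replaced by an objective function on committees. This removes the need for concentration, and with it the large additive term.

For a self-bounding function $f\not\equiv0$, define $f^+(O)=\max_{q\in C}f(O\cup\{q\})$. This function is monotone and positive.

\begin{lemma}\label{lem:log}
For every $O\subseteq C$, we have $\displaystyle\sum_{j\in O}\ln\frac{f^+(O)}{f^+(O\setminus\{j\})}\le1$.
\end{lemma}
\begin{proof}
Let $X=O\cup\{q\}$ attain $f^+(O)$. If $q\in O$, then $f^+(O\setminus\{j\})\ge f(O)=f^+(O)$, and every term is zero.

Otherwise, put $\delta_j=f(X)-f(X\setminus\{j\})$ for $j\in X$. The self-bounding property gives $\sum_{j\in O}\delta_j\le f(X)-\delta_q$. Using either $q$ or $j$ as the additament,
\[
f^+(O\setminus\{j\})\ge\max\bigl(f(X)-\delta_j,\ f(X)-\delta_q\bigr).
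\]
If $\delta_q=f(X)$, then $\delta_j=0$ for all $j\in O$, and again every term is zero. If not, the inequality $\ln z\le z-1$ bounds the $j$-th term by $\delta_j/(f(X)-\delta_q)$. These bounds sum to at most $1$.
\end{proof}

\begin{lemma}\label{lem:sb}
For self-bounding utilities $f_i$ and arbitrary sizes, the $e$-core is non-empty.
\end{lemma}
\begin{proof}
Let $O$ maximize
\[
\Phi(O)=\sum_i\ln f_i^+(O)-\frac nb\,\cost(O)
\]
over all subsets of $C$, feasible or not. Deleting $j\in O$ does not increase $\Phi$, so
\[
\frac nb\,s_j\le\sum_i\ln\frac{f_i^+(O)}{f_i^+(O\setminus\{j\})}.
\]
Summing over $j\in O$ and using \cref{lem:log} gives $\cost(O)\le b$.

Suppose $S$ can afford $T$, and $f_i(T)>e\,f_i^+(O)$ for all $i\in S$. Passing from $O$ to $O\cup T$ raises the first sum in $\Phi$ by more than $|S|$. It raises the penalty by at most $\frac nb\cost(T)\le|S|$. This contradicts the choice of $O$.
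\end{proof}

The next lemma is the smoothing step mentioned in the introduction, for which we claim no novelty.

\begin{lemma}[cf.~\citep{ABL26}]\label{lem:smooth}
If $u$ is subadditive, then $f(X)=\int_0^1\E[u(X_p)]\,dp$ is self-bounding, and $u/2\le f\le u$.
\end{lemma}
\begin{proof}
The function $f$ is monotone and at most $u$. Fix $X$ and let $F(p)=\E[u(X_p)]$. The complement of $X_p$ in $X$ is distributed as $X_{1-p}$. So $F(p)+F(1-p)\ge u(X)$, which gives $f(X)\ge u(X)/2$. Moreover, $\sum_{j\in X}\E[u(X_p)-u(X_p\setminus\{j\})]=pF'(p)$. Integrating by parts,
\[
\sum_{j\in X}\bigl(f(X)-f(X\setminus\{j\})\bigr)=\int_0^1pF'(p)\,dp=u(X)-f(X)\le f(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:one}]
XOS utilities are covered by \cref{lem:sb}. For subadditive $u_i$, take $f_i$ from \cref{lem:smooth} and a committee $O$ in the $e$-core for the $f_i$. If $u_i(T)>2e\cdot u_i(O\cup\{q\})$, then $f_i(T)>e\cdot f_i(O\cup\{q\})$. So $O$ is in the $2e$-core for the $u_i$.
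\end{proof}

\section{Lower Bounds}\label{sec:lb}

\subsection{Objection Protocols}
The adversary answers each proposal with a fresh bundle of candidates. A voter is more likely to value this bundle when the proposal serves her poorly.

\begin{proof}[Proof of \cref{thm:objlb}]
Fix $\beta\in(\alpha,2)$. Choose an integer $k$ and a number $\eta>0$ such that
\begin{equation}\label{eq:k}
\int_0^1\Bigl(1-\frac{\beta s}2\Bigr)^kds=\frac2\beta\cdot\frac{1-(1-\beta/2)^{k+1}}{k+1}>\frac1k+\eta.
\end{equation}
Choose an integer $B$ with $\alpha c/(B\eta)<1-\alpha/\beta$, and let $b=kB$.

\medskip\noindent\textbf{Candidates.}
Let $C_0=\varnothing$. To obtain $C_{g+1}$ from $C_g$, consider each $O\subseteq C_g$ with $|O|\le b$ that has not been considered before, and add a \emph{bundle} $T_O$ of $B$ new candidates. The candidate set consists of $C_Q$ and a large number of worthless dummies. We order the bundles by time of creation. Every bundle that meets $O$ then precedes $T_O$.

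\medskip\noindent\textbf{A random voter.}
The voter goes through the bundles in order, assigns each bundle $T$ a number $p_T\in(0,1]$, and decides whether she \emph{likes} it. Her utility is the XOS function
\[
u(A)=\max_{T\text{ liked}}\frac{|A\cap T|}{B\,p_T},
\]
with an empty maximum equal to $0$. When she reaches $T=T_O$, the value $u(O)$ is already determined. She sets $1/p_T=\max(1,\beta u(O))$. If $p_T\ge\eta$, she likes $T$ with probability $p_T$, using a fresh coin. Otherwise she does not like it.

We have $u^{\max}\le1/(B\eta)$. If she likes $T_O$, then the choice of $B$ gives
\begin{equation}\label{eq:likes}
u(T_O)=\max(1,\beta u(O))>\alpha\bigl(u(O)+c\,u^{\max}\bigr).
\end{equation}

\noindent\textbf{Each bundle is liked with probability above $1/k$.}
Let $T_1,\ldots,T_d$ be the bundles meeting $O$, in order, and put $w_j=\beta|O\cap T_j|/B$. Then $0<w_j\le\beta$ and $\sum_jw_j\le\beta k$. Put $y_j=p_{T_j}/w_j$. Let $P_0=1$, and let $P_j=\min(P_{j-1},y_j)$ if $T_j$ is liked and $P_j=P_{j-1}$ otherwise. Then $P_d=p_{T_O}$. Define
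\[
\varphi_j(s)=\prod_{h>j}\Bigl(1-\frac{w_hs}2\Bigr),\qquad G_j=\int_0^{P_j}\varphi_j(s)\,ds.
\]

We claim that $\E[G_j]\ge\E[G_{j-1}]$. Condition on all coins before that of $T_j$, which fixes $P=P_{j-1}$ and $y=y_j$. If $y\ge P$, then $G_j\ge G_{j-1}$. Suppose $y<P$. Every non-negative, non-increasing function $\varphi$ satisfies
\[
y\int_y^P\varphi(s)\,ds\le\frac12\int_0^Ps\,\varphi(s)\,ds.
\]
Indeed, it suffices to check indicators of intervals $[0,z]$ with $z\le P$, for which the inequality follows from $y(z-y)\le z^2/4$. The bundle $T_j$ is liked with probability at most $w_jy$. So the conditional expectation of $G_j$ is at least
\[
\int_0^P\varphi_j(s)\,ds-w_jy\int_y^P\varphi_j(s)\,ds\ \ge\ \int_0^P\Bigl(1-\frac{w_js}2\Bigr)\varphi_j(s)\,ds=G_{j-1}.
\]
This proves the claim.

By Bernoulli's inequality, $1-w_js/2\ge(1-\beta s/2)^{w_j/\beta}$, so $\varphi_0(s)\ge(1-\beta s/2)^k$. With \cref{eq:k}, we get
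\[
\Pr[T_O\text{ is liked}]\ge\E[P_d]-\eta=\E[G_d]-\eta\ge G_0-\eta>\frac1k.
\]
There are finitely many voter types and finitely many of these strict inequalities. Rounding the probabilities of the types to rationals gives a finite electorate in which every bundle is liked by at least $n/k$ voters. These voters can afford the bundle, since $B=b/k$.

\medskip\noindent\textbf{The adversary.}
Name the candidates by a uniformly random permutation. If the non-dummy part of a proposal is $O$ and the bundle $T_O$ exists, the adversary answers with $T_O$ and the voters who like it. This is an objection by \cref{eq:likes}.

Call a candidate \emph{revealed} once it has appeared in an answer. With enough dummies, with probability at least $1/2$ the first $Q$ proposals contain only dummies and revealed candidates. By induction, the non-dummy part of the $g$-th proposal then lies in $C_{g-1}$, and its answer exists and lies in $C_g$. So each of the first $Q$ proposals receives an objection.
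\end{proof}

\subsection{Communication}
In this subsection each voter knows only her own utility, and all messages are public. Value and demand queries with polynomial-length answers are a special case. Logarithms are to base $2$.

\begin{lemma}\label{lem:family}
Let $m=2r^2$, let $\ell>\max(6,4\log m)$ be an integer, and let $N=2^{\lfloor\ell/2\rfloor}$. There are sets $T_1,\ldots,T_N\subseteq[m]$ of size $r$ such that, for every $O$ with $|O|\le2r$, the set
\[
H(O)=\{h:|O\cap T_h|\ge\ell\}
\]
has fewer than $r$ elements.
\end{lemma}
\begin{proof}
Arrange $[m]$ in $r$ rows of length $2r$. Let each $T_h$ take one uniformly random element from each row, independently. Fix $O$ of size $2r$ and a set $H$ of $r$ indices. Then $\sum_{h\in H}|O\cap T_h|$ is a sum of independent Bernoulli variables, and its mean is $r$. It reaches $r\ell$ with probability at most $(e/\ell)^{r\ell}\le2^{-r\ell}$. There are at most $m^{2r}N^r<2^{r\ell}$ pairs $(O,H)$, so a union bound completes the proof.
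\end{proof}

We use the following result of Chakrabarti, Khot and Sun~\citep{CKS03}. Suppose $n$ players hold sets $X_1,\ldots,X_n\subseteq[N]$. They are promised that either the sets are pairwise disjoint, or they all share one element and are otherwise pairwise disjoint. Deciding which case holds, with error probability at most $1/3$, requires $\Omega(N/(n\log n))$ bits.

\begin{proof}[Proof of \cref{thm:comm}]
Let $n=b=2r$ and $\ell=\lfloor r/(2\alpha)\rfloor$. For large $K$ and $m$, \cref{lem:family} applies and $\ell\ge c$. Given sets $X_i$ satisfying the promise, let
\[
u_i(A)=\max_{h\in X_i}|A\cap T_h|.
\]
The $(\alpha,c)$-core is non-empty by \cref{thm:one}. The players run the given protocol and obtain a committee $O$. If $O$ is feasible, each player announces $X_i\cap H(O)$, which takes at most $nr$ bits in total. They report a common element exactly when they see one.

This answer is always right when the sets are disjoint. Suppose instead that there is a common element $h^*$ and that $O$ is in the $(\alpha,c)$-core. We claim that $h^*\in H(O)$. If not, every index in $H(O)$ is held by at most one voter, so at least $r$ voters hold no such index. These voters can afford $T_{h^*}$, and each of them has
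\[
u_i(T_{h^*})=r\ge2\alpha\ell>\alpha\bigl(u_i(O)+c\,u_i^{\max}\bigr).
\]
This is an objection, a contradiction. So the players decide the promise problem. The given protocol therefore uses $\Omega(N/(n\log n))-nr=2^{\Omega(\sqrt m/\alpha)}$ bits, provided $K$ is large.

For the upper bound we use the sketches of Badanidiyuru et al.~\citep{BDF12}. Every subadditive $u_i$ has a polynomial-size description of a function $g_i$ with $u_i/\rho\le g_i\le u_i$, where $\rho=\widetilde O(\sqrt m)$. Each voter sends this description. Let $\hat u_i$ be the pointwise supremum of all monotone subadditive functions that are at most $g_i$. Then $\hat u_i$ is monotone and subadditive, and $u_i/\rho\le\hat u_i\le u_i$. By \cref{thm:one}, exhaustive search finds a committee in the $2e$-core for the $\hat u_i$ with no further communication. It lies in the $2e\rho$-core for the $u_i$.
\end{proof}

\subsection{Subadditive Utilities}
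\Cref{thm:sqrt2} follows by putting new utilities on the cyclic instance of~\citep{MSWW22}.

\begin{example}
There are six disjoint blocks of five unit-size candidates, and $b=15$. The blocks are arranged in two directed cycles of length three. Each block $A$ has one voter. Her utility for a nonempty committee is $2$ if it contains $A$, is $\sqrt2$ if it contains the successor of $A$ but not $A$ itself, and is $1$ otherwise. All nonempty sets have values in $[1,2]$, so this utility is subadditive.

A feasible committee takes four or more candidates from at most three blocks. Hence some cycle has two blocks from which it takes at most three candidates each. Call them $A$ and $A'$, where $A'$ is the successor of $A$. No additament completes either block. So even with an additament, the voter of $A$ has utility at most $1$ and the voter of $A'$ has utility at most $\sqrt2$. Together they can afford $A'$, which gives them $\sqrt2$ and $2$. Both gain a factor of at least $\sqrt2$.
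\end{example}

\section{Conclusions and Open Questions}
For subadditive utilities, a planner who only responds to objections reaches a $3.52$-approximate core in few rounds. A planner who questions voters individually needs exponential communication to reach any constant factor.

The main open problem is the optimal factor. For objection protocols whose length does not grow with the number of candidates, it lies in $[2,e]$ for XOS utilities and in $[2,\alpha_0]$ for subadditive utilities. The instance behind \cref{thm:objlb} grows with the number of objections, so it does not show that the core is empty. Is there a single finite XOS instance whose $\alpha$-core is empty for $\alpha$ close to $2$? If not, some non-constructive argument must outperform every such protocol. We also do not know whether subadditive utilities require a larger factor than XOS utilities, or whether the factor $\alpha_0$ can be achieved with a single additament.

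\begin{thebibliography}{99}

\bibitem{ABL26}
I.~Anagnostides, K.~Bhawalkar, C.~Liaw, A.~Mehta, G.~Velegkas, and W.~Zheng.
From compensation design to budget-feasible mechanisms: A constant approximation for subadditive valuations.
arXiv:2608.04337, 2026.

\bibitem{Ang88}
D.~Angluin.
Queries and concept learning.
\emph{Machine Learning}, 2(4):319--342, 1988.

\bibitem{ABC17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem{BDF12}
A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan, and T.~Roughgarden.
Sketching valuation functions.
In \emph{SODA}, 2012.

\bibitem{BGP26}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem{CKS03}
A.~Chakrabarti, S.~Khot, and X.~Sun.
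Near-optimal lower bounds on the multi-party communication complexity of set disjointness.
In \emph{CCC}, 2003.

\bibitem{DLRV24}
S.~Dobzinski, W.~Li, A.~Rubinstein, and J.~Vondr\'ak.
A constant factor approximation for Nash social welfare with subadditive valuations.
In \emph{STOC}, 2024.

\bibitem{FMS18}
B.~Fain, K.~Munagala, and N.~Shah.
Fair allocation of indivisible public goods.
In \emph{EC}, 2018.

\bibitem{Fei09}
U.~Feige.
On maximizing welfare when utility functions are subadditive.
\emph{SIAM J. Comput.}, 39(1):122--142, 2009.

\bibitem{Fra87}
P.~Frankl.
The shifting technique in extremal set theory.
In \emph{Surveys in Combinatorics}, pages 81--110, 1987.

\bibitem{JMW20}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In \emph{STOC}, 2020.

\bibitem{MMS23}
I.-A. Mavrov, K.~Munagala, and Y.~Shen.
Fair multiwinner elections with allocation constraints.
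In \emph{EC}, 2023. arXiv:2305.02868.

\bibitem{MSWW22}
K.~Munagala, Y.~Shen, K.~Wang, and Z.~Wang.
Approximate core for committee selection via multilinear extension and market clearing.
In \emph{SODA}, 2022. arXiv:2110.12499.

\bibitem{Nis02}
N.~Nisan.
The communication complexity of approximate set packing and covering.
In \emph{ICALP}, 2002.

\bibitem{PSS08}
C.~Papadimitriou, M.~Schapira, and Y.~Singer.
On the hardness of being truthful.
In \emph{FOCS}, 2008.

\bibitem{PPS21}
D.~Peters, G.~Pierczy\'nski, and P.~Skowron.
Proportional participatory budgeting with additive utilities.
In \emph{NeurIPS}, 2021.

\bibitem{Sko26}
P.~Skowron.
Core up-to-one for participatory budgeting with additive utilities.
arXiv:2609.15928, 2026.

\bibitem{SN26}
H.~Song and T.~Nguyen.
Ordinal Lindahl equilibrium for voting.
arXiv:2603.04312, 2026.

\bibitem{Von10}
J.~Vondr\'ak.
A note on concentration of submodular functions.
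arXiv:1005.2791, 2010.

\end{thebibliography}
\end{document}
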